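\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\title{On rational functions whose normalization\\ has small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be the genus of the Galois closure of $\C(z)/\C(A)$, where $A$ is a rational function of degree $n$. We show that for large $n$ either $g\le 1$ or $g\ge n^2/144+1$, and that this bound is attained for infinitely many $n$. We also describe the functions with $g\le n^k$, for any $k$, up to a compositional left factor of degree $k^{O(1)}$, and prove that the number of possible values of $g$ up to $x$ is of order $\sqrt x$.
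\end{abstract}

\section{Introduction}

For a rational function $A$ over $\C$, let $\widetilde S_A$ be the compact Riemann surface corresponding to the Galois closure of $\C(z)/\C(A)$. The Galois covering $\widetilde S_A\to\C\mathbb P^1$ is the \emph{normalization} of $A$. We write $g(A)$ for the genus of $\widetilde S_A$, and call $A$ \emph{flat} if $g(A)\le1$.

Flat functions were described by Pakovich \cite{P}. Up to M\"obius transformations, those with $g(A)=0$ are $z^n$, $\frac12(z^n+z^{-n})$, the Chebyshev polynomials, and eighteen functions of degree at most $60$. Those with $g(A)=1$ are quotients of holomorphic maps between elliptic curves. They are of interest because they are exactly the functions $A$ for which there exist irreducible curves $A(x)=B(y)$ of genus zero with $\deg B$ arbitrarily large \cite{P2}.

In this paper we study what happens beyond genus one. Our main result is that, in large degree, the classification of \cite{P} remains valid under a much weaker hypothesis, which is best possible.

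\begin{theorem}\label{t1}
There is $n_0$ such that every rational function $A$ of degree $n\ge n_0$ is either flat or satisfies
\[
g(A)\ge \frac{n^2}{144}+1 .
\]
For every sufficiently large $m$, equality holds for some $A$ of degree $12m^2$.
\end{theorem}

The extremal functions that we construct come from the curve $y^2=x^5-x$. Theorem \ref{t1} rests on the following result, which reduces the description of functions with an arbitrary value of $g(A)$ to the flat case, up to a left factor of controlled degree.

\begin{theorem}\label{t2}
There is an absolute constant $c$ with the following property. If $A$ is a rational function of degree $n\ge2$ and $g(A)\le n^k$ for some real $k\ge2$, then
\[
A=B\circ C,\qquad\text{where $C$ is flat and }\deg B\le k^c .
\]
Conversely, if $A=B\circ C$ with $C$ flat, then $g(A)\le n^{c\deg B}$.
\end{theorem}

Thus $g(A)$ is polynomially bounded in $\deg A$ along a family if and only if its members are flat up to left factors of bounded degree. Our last result shows that most integers are not of the form $g(A)$ at all.

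\begin{theorem}\label{t3}
There are constants $c_1,c_2>0$ such that, for $x\ge1$, the number of integers $g\le x$ equal to $g(A)$ for some rational function $A$ lies between $c_1\sqrt x$ and $c_2\sqrt x$.
\end{theorem}

Theorem \ref{t1} is false for small $n$ (Remark \ref{r1}), and we do not compute $n_0$. We also do not find the best exponent in Theorem \ref{t2}. It is at least $2$ (Remark \ref{r2}), and we leave open whether $\deg B=O(k^2)$ is always possible.

Coverings whose Galois closure has genus at most one are also studied in \cite{GMS,BK} and, over finite fields, in the recent papers of Fan \cite{F1,F2}. For \emph{indecomposable} $A$, the lower bound in Theorem \ref{t1} and the decomposition in Theorem \ref{t2} follow from the theorem of Neftin and Zieve \cite{NZ}, which completes the programme begun by Guralnick and Thompson \cite{GT}. We use their theorem, and through it the classification of finite simple groups. Our task is to handle arbitrary compositions. For compositions of polynomials, related results on the size of the monodromy group are in \cite{KNR,BKN}.

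Section 2 collects basic facts. In Section 3 we obtain a decomposition as in Theorem \ref{t2} with $\deg B$ bounded by a power of $\log|\Mon(A)|$. In Section 4 we refine it by studying the conjugates of a differential attached to the flat factor, and prove Theorem \ref{t2}. Theorems \ref{t1} and \ref{t3} are proved in Sections 5 and 6.

\section{Preliminaries}

The letter $c$ denotes absolute constants, not always the same, and the constants implied by $\ll$ are absolute unless indicated otherwise. For a rational function $A$ we set
\[
n=\deg A,\quad \Omega=\widetilde S_A,\quad g=g(A),\quad G=\Mon(A),
\]
and let $H\subset G$ be a point stabilizer, so that $A$ is the map $\Omega/H\to\Omega/G$. If $H\subset K'\subset K\subset G$, then $\Omega/K'\to\Omega/K$ is again a rational function, a compositional factor of $A$, and its monodromy group is a section of $G$. By $L\ge2$ we denote any number with $|G|\le 2^L$. The same $L$ then serves for all factors of $A$. Finally,
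\[
\kappa(A)=\min\{\deg B:\ A=B\circ C,\ C\text{ flat}\}.
\]

Let $\sigma_1,\dots,\sigma_r$ be branch cycles of $A$, with $\sigma_1\cdots\sigma_r=1$, and let $e_i$ be the order of $\sigma_i$. Denote by $\nu_A(z)$ the least common multiple of the local degrees of $A$ over $z$. The values of $\nu_A$ other than $1$ are the $e_i$, which form the \emph{signature} of $A$. By the Riemann--Hurwitz formula,
\begin{equation}\label{rh}
2-2g=|G|\,\chi,\qquad\text{where}\quad \chi=\chi(A)=2-\sum_i(1-1/e_i).
\end{equation}
So $A$ is flat if and only if $\chi\ge0$. Otherwise $\chi\le-1/42$ and $|G|\le84(g-1)$.

We recall some properties of a flat function $C$ of degree $m$ (see \cite{P}). Its signature is one of
\[
\{m,m\},\ \{2,2,m'\},\ \{2,3,3\},\ \{2,3,4\},\ \{2,3,5\},
\]
\[
\{2,2,2,2\},\ \{3,3,3\},\ \{2,4,4\},\ \{2,3,6\},
\]
where $m'\in\{m,m/2\}$. For $m>60$ the third, fourth and fifth do not occur. We call the points with $\nu_C>6$ \emph{large}. There are at most two of them. If $g(C)=1$, the translations form a subgroup $\Lambda$ of index at most $6$ in $\Mon(C)$. The stabilizer in $\Lambda$ of a sheet has index dividing $m$, and it has at most six conjugates, with trivial intersection. Together with the list for $g(C)=0$, this shows that
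\begin{equation}\label{flatorder}
|\Mon(C)|\le m^c,\ \text{ and all primes dividing $|\Mon(C)|$ divide $30m$.}
\end{equation}
Recall also that a finite group of automorphisms of a surface of genus at most one is solvable or isomorphic to $A_5$.

\begin{lemma}\label{supp}
Each nontrivial element of $G$ moves at least $n/L$ points. Moreover, $r<4L$.
\end{lemma}

\begin{proof}
There is a set of at most $L$ points whose pointwise stabilizer is trivial. Every conjugate of a nontrivial element moves one of these points, and averaging over the conjugates gives the first claim. By the Riemann--Hurwitz formula, the sizes of the supports of the $\sigma_i$ add up to less than $4n$. This gives the second.
\end{proof}

The next observation is due to Guralnick \cite{Gu}.

\begin{lemma}\label{85}
If each nontrivial element of $G$ fixes at most $n/85$ points, then $A$ is flat.
\end{lemma}

\begin{proof}
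By Burnside's lemma, $\sigma_i$ has at most $n/e_i+(1-1/e_i)n/85$ cycles. The Riemann--Hurwitz formula gives $\frac{84}{85}\sum(1-1/e_i)<2$, that is, $\chi>-1/42$.
\end{proof}

\begin{lemma}\label{ext}
Let $A=C\circ D$, where $C$ is flat and $\deg C>\max(60,24L)$. Then $A$ is flat.
\end{lemma}

\begin{proof}
If $\nu_A=\nu_C$ away from the large points of $C$, then $\chi(A)\ge0$ by the above list. Otherwise there is a point $z$ with $\nu_C(z)\le6$ such that the branch cycle $\sigma$ of $A$ at $z$ satisfies $\sigma^{\nu_C(z)}\ne1$. This power moves only cycles that correspond to critical points $y$ of $D$, and the length of such a cycle is at most $6\deg_yD$. Hence it moves fewer than $24\deg D$ points, contrary to Lemma \ref{supp}.
\end{proof}

We use the classification of indecomposable functions in the following form.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{NZ}}]\label{nz}
If $A$ is indecomposable and $n$ is sufficiently large, then one of the following holds:
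\begin{itemize}
\item $G$ is $A_\ell$ or $S_\ell$, acting on $\ell$ points or on their two-element subsets;
\item $A_\ell^2<G\le S_\ell\wr C_2$, acting on $\ell^2$ points by the product action;
\item $G\le C_p^i\rtimes C_j$ and $n=p^i$, where $p$ is prime, $i\le2$ and $j\le6$.
\end{itemize}
\end{theorem}

\section{Functions with small monodromy group}

The goal of this section is the following statement.

\begin{proposition}\label{poly}
For every rational function $A$ we have $\kappa(A)\le L^c$.
\end{proposition}

\subsection{Functions with a transitive abelian normal subgroup}

\begin{lemma}\label{ab}
If $G$ has a transitive abelian normal subgroup $M$, then $\kappa(A)\ll1$.
\end{lemma}

\begin{proof}
For $\gamma\in G$ put $\delta(\gamma)=[M:C_M(\gamma)]$. The function $\delta$ is submultiplicative and invariant under conjugation and inversion. Since $M$ is regular, $\gamma$ fixes either $0$ or $n/\delta(\gamma)$ points. In particular, nontrivial elements move at least $n/2$ points, and so $r\le7$.

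Suppose there is a sequence of such functions with $\kappa(A)\to\infty$. We may assume that $r$ is constant, so that all the groups $G$ are quotients of
\[
\Pi=\langle s_1,\dots,s_r\mid s_1\cdots s_r=1\rangle,\qquad s_i\mapsto\sigma_i .
\]
Pass to a subsequence along which, for each $w\in\Pi$, the image of $w$ is eventually trivial or eventually nontrivial, and $\delta(w)$ is bounded or tends to infinity. The elements with bounded $\delta$ form a normal subgroup $\Pi_0$. Let $f_i\le\infty$ be the order of $s_i$ modulo $\Pi_0$.

If $l$ is not a multiple of $f_i$, then $o(n)$ points lie in cycles of $\sigma_i$ of length $l$. So $\sigma_i$ has at most $n/f_i+o(n)$ cycles. If $f_i<\infty$ and $\sigma_i^{f_i}\neq1$, then at least half of the points are not fixed by $\sigma_i^{f_i}$, and the bound improves to $3n/(4f_i)+o(n)$. By the Riemann--Hurwitz formula, $\sum(1-1/f_i)\le2$, and in the case of equality $e_i\le f_i$ for all $i$. The latter would make $A$ flat. Hence the inequality is strict, and $\Pi/\Pi_0$ is finite, being cyclic or a quotient of a spherical triangle group.

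Thus $\Pi_0$ is finitely generated. Its centralizer $M'$ in $M$ therefore has bounded index in $M$, and it is normal in $G$. The orbits of $M'$ give a decomposition $A=B\circ C$ with $\deg B$ bounded. Let $\gamma\in G$ preserve such an orbit. If $\gamma$ comes from $\Pi_0$, it acts on the orbit as an element of $M'$, hence trivially or without fixed points. Otherwise $C_{M'}(\gamma)=C_{M'}(w)$ for one of finitely many $w\notin\Pi_0$, and $\gamma$ fixes a proportion at most $[M:M']/\delta(w)=o(1)$ of the orbit. By Lemma \ref{85}, $C$ is eventually flat, a contradiction.
\end{proof}

\begin{corollary}\label{abstep}
Let $H\subset K'\subset K\subset G$, and assume that the monodromy group of $\Omega/K'\to\Omega/K$ has a transitive abelian normal subgroup. Then $[K:K']\ll L$ or $\kappa(A)\ll[G:K]$.
\end{corollary}

\begin{proof}
By Lemma \ref{ab}, this factor is $B\circ C$ with $\deg B\ll1$ and $C$ flat. If $\deg C>\max(60,24L)$, then by Lemma \ref{ext} the composition of $C$ with $\Omega/H\to\Omega/K'$ is flat.
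\end{proof}

\subsection{Functions with almost solvable monodromy group}

The next proof opposes two facts. Low genus forces poor expansion, an idea used for instance in \cite{EHK}. On the other hand, solvable groups of small exponent have small diameter. Our estimate for word lengths is a variant of Milnor's argument \cite{Mi} and of the bound of Eberhard, Maini, Sabatini and Tracey \cite{EMST}.

\begin{lemma}\label{solv}
If $G$ has a solvable normal subgroup $G_0$ of index at most $120$, then $\kappa(A)\le L^c$.
\end{lemma}

\begin{proof}
Let $G_0\supset G_1\supset\cdots$ be the derived series of $G_0$. By Glasby's theorem \cite{Gl}, a finite solvable group of composition length $l$ has derived length $\ll\log 2l$. So this series has length $\ll\log L$. Let $X_a$ be the set of orbits of $G_a$ on the $n$ sheets, and put $n_a=|X_a|=[G:HG_a]$. Corollary \ref{abstep} applies to $HG_{a+1}\subset HG_a$. Hence there is $i\ll\log L$ such that
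\[
\kappa(A)\ll n_i,\qquad n_{a+1}/n_a\ll L\quad\text{for }0\le a<i .
\]
It remains to bound $n_i$.

We measure lengths in $G$ with respect to the $\sigma_j^{\pm1}$. The group $G_0$ has coset representatives and generators of bounded length. If $G_a$ is generated by elements of length at most $\lambda$, then $G_{a+1}$ is the normal closure in $G$ of a set of elements of length at most $4\lambda$. Their conjugates by words of length at most $l$ generate a subgroup which grows strictly with $l$ until it becomes normal. This happens for some $l\le L$. So $G_{a+1}$ is generated by elements of length at most $4\lambda+2L$. By induction, $G_a$ is generated by elements of length $\ll4^aL$.

For $a<i$, the group induced by $G_a$ on $X_{a+1}$ is abelian, with orbits of size $n_{a+1}/n_a$. So its exponent is $\ll L$. It is generated by at most $L$ of the above generators. Therefore each of its elements has a representative in $G_a$ of length $\ll4^aL^3$. Let $\gamma_a$ be such a representative of a uniformly random element, and let $\gamma_{-1}$ be a uniformly random coset representative of $G_0$, all chosen independently. Then $\gamma=\gamma_{-1}\gamma_0\cdots\gamma_{i-1}$ has length $\ll4^iL^3\le L^c$, and for each $x\in X_i$ the point $x\gamma$ is uniformly distributed in $X_i$.

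The graph on $X_i$ with edges $\{x,x\sigma_j\}$ is planar, being the preimage of a bouquet of loops under a rational function. By the Lipton--Tarjan theorem \cite{LT}, there is a partition $X_i=U\sqcup U'\sqcup W$ with no edges between $U$ and $U'$, such that $|U'|\le|U|\le2n_i/3$ and $|W|\le\sqrt{8n_i}$. We may assume $n_i\ge72$, so that $|U|\ge n_i/3$. Since $U\sigma_j^{\pm1}\setminus U\subset W$, we have $|U\gamma\setminus U|\le L^c|W|$. But the mean of $|U\gamma\setminus U|$ is $|U|(1-|U|/n_i)\ge2n_i/9$. Hence $n_i\le L^c$.
\end{proof}

\subsection{Nonabelian composition factors}

Fix a chief series of $G$. By a \emph{simple factor} we mean a simple direct factor $T=P_1/Q$ of a nonabelian chief factor $P/Q$. There are at most $L$ of them. A subgroup $K$ \emph{covers} $T$ if $P_1=(K\cap P_1)Q$. For $K\supset H$, let $K_0$ be the largest normal subgroup of $K$ contained in $H$. Thus $\Omega/K_0$ is the normalization of $\Omega/H\to\Omega/K$, and $K/K_0$ is its monodromy group. We call $T$ \emph{active for $K$} if $K$ covers $T$ but $K_0$ does not.

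\begin{lemma}\label{active}
If $K\supset H$ and $[G:K]>168L^3$, then at most one simple factor is active for $K$, and such a factor is isomorphic to $A_5$.
\end{lemma}

\begin{proof}
We first show that $K_0$ centralizes every active factor $T=P_1/Q$. The image of $K_0\cap P_1$ in $T$ is a proper normal subgroup, so $K_0\cap P_1\subset Q$. Hence $[K\cap P_1,K_0\cap P]\subset Q$, which means that the elements of $K_0\cap P$ have trivial $T$-component in $P/Q$. For $x\in K\cap P_1$ and $\gamma\in K_0$ we have $x^{-1}\gamma^{-1}x\gamma\in K_0\cap P$. So $x$ and $\gamma^{-1}x\gamma$ have the same $T$-component, and $\gamma$ normalizes and centralizes $T$.

Suppose the lemma fails. Choose either one active factor other than $A_5$, or two active factors, taking the two in the same chief factor if possible. Let $M$ and $M_0$ be the intersections of the normalizers and of the centralizers in $G$ of the chosen factors. Then $[G:M]\le L^2$ and $K_0\subset M_0\triangleleft M$.

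We claim that $M/M_0$ is neither solvable nor $A_5$. This is clear for one factor, and for two factors of the same chief factor. In the remaining case each chief factor has at most one active factor, so $K\subset M$. Let the chosen factors $T,T'$ belong to $P/Q$ and $P'/Q'$, with $P\subset Q'$. The image of $P$ in $M/M_0$ is isomorphic to $T$ and acts trivially on $T'$, while $K$ induces all inner automorphisms of $T'$. So $M/M_0$ has at least two nonabelian composition factors, and the claim follows.

Consequently $\Omega/M_0$ has genus at least two. The Hurwitz bound for $M/M_0$ and the Riemann--Hurwitz formula give
\[
[M:K_0]\le42\,[M_0:K_0]\big(2g(\Omega/M_0)-2\big)\le42\big(2g(\Omega/K_0)-2\big).
\]
By Lemma \ref{supp}, the covering $\Omega/K_0\to\Omega/K$ has fewer than $4L$ branch points. So the right side is at most $168L[K:K_0]$. Thus $|M|\le168L|K|$, and $[G:K]\le168L^3$, a contradiction.
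\end{proof}

\begin{lemma}\label{ss}
If $G$ has a transitive normal subgroup $S$ which is a direct product of nonabelian simple groups, then $n\ll L^7$.
\end{lemma}

\begin{proof}
Since $G=HS$, the groups $G$ and $H$ have the same orbits on the simple direct factors of $S$.

Assume first that $S$ is a minimal normal subgroup. We show that $n\ll L^2$. As $n\le|S|$, we may assume that $|S|$ is large. The group $S$ acts faithfully on the cosets of a maximal subgroup containing $H$. So Theorem \ref{nz} gives $S=A_\ell^u$, where $u\le2$ and $\ell$ is large. Clearly $\ell\ll L$.

Let $U_j$ stand for a subgroup of $S$ obtained by fixing $j$ letters pointwise in each of the $u$ factors. Choose a minimal subgroup $K\supset H$ that contains some $U_j$ with $uj\le2$ as a normal subgroup. The group $G$ qualifies, with $j=0$. If $K=H$, then $n\le[S:U_j]\le\ell^2$, as required.

Otherwise let $K'\supset H$ be a maximal subgroup of $K$. By minimality, $U_j\not\subset K'$. Since $U_j$ is a minimal normal subgroup of $K$, it acts faithfully on the cosets of $K'$. By Theorem \ref{nz}, $U_j\cap K'$ is the stabilizer in $U_j$ of one or two letters if $u=1$, and of one letter in each factor if $u=2$. Its commutator subgroup is some $U_{j'}$ with $j'\le4$, and it is normal in $K'$. By minimality, $uj'>2$. So $H$ fixes a point in the action of $G$ on $u$-tuples of $j'$-element sets of letters. This action is primitive, and gives an indecomposable rational function which is excluded by Theorem \ref{nz}.

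In general, write $S=S_1\times\dots\times S_v$, where the $S_j$ are minimal normal subgroups of $G$ and $v\ge2$. Take a chief series beginning with $S_1\subset S_1S_2$, and put $K=HS_1S_2$. Every simple direct factor $T$ of $S_1S_2$ is active for $K$. Indeed, otherwise $T=[T,T]\subset K_0\subset H$, and $H$ would contain $S_1$ or $S_2$. By Lemma \ref{active}, $[G:K]\le168L^3$. The first part of the proof bounds each of $[K:HS_1]$ and $[HS_1:H]$ by $O(L^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Let $1=N_0\subset N_1\subset\dots\subset G$ be any chief series. We claim that either $\kappa(A)\le L^c$, or for some $i$
\begin{equation}\label{cut}
168L^3<[G:HN_i]\le L^c .
\end{equation}
We may assume that $n>168L^3$. Take the largest $i$ satisfying the left inequality. The image of $N_{i+1}$ in the monodromy group of $\Omega/HN_i\to\Omega/HN_{i+1}$ is a transitive normal subgroup, and is either abelian or a product of nonabelian simple groups. So the claim follows from Corollary \ref{abstep} and Lemma \ref{ss}.

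Assume \eqref{cut}, and put $K=HN_i$. It suffices to bound $\kappa(A')$ for the factor $A':\Omega/H\to\Omega/K$. The image $N'$ of $N_i$ in $G'=K/K_0$ is transitive, and its nonabelian composition factors correspond to factors active for $K$. By Lemma \ref{active}, there is at most one of them, and it is $A_5$.

Now apply the claim to $A'$ and a chief series of $G'$ passing through $N'$. We may assume that it yields a subgroup $K'$, containing the point stabilizer, with $168L^3<[G':K']\le L^c$. Since $N'$ is transitive, $K'$ covers all simple factors above $N'$. Below $N'$ there is at most one nonabelian chief factor. It is $A_5$, and $K'$ either covers it or has solvable image in it. Let $A''$ be the right factor of $A'$ corresponding to $K'$. By what we have just seen, all nonabelian composition factors of $\Mon(A'')$ come from factors active for $K'$. By Lemma \ref{active}, $\Mon(A'')$ is solvable or has a single nonabelian composition factor, isomorphic to $A_5$. In the latter case the centralizer of this factor is solvable and has index at most $120$. Lemma \ref{solv} now gives $\kappa(A'')\le L^c$, and hence $\kappa(A)\le L^c$.
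\end{proof}

\section{Functions with a large flat right factor}

Throughout this section $A=B\circ C$, where $C$ is flat of degree $m>60$, and $b=\deg B$. Let $K\supset H$ be the corresponding subgroup, so that $\widetilde S_C=\Omega/K_0$. By a \emph{torus} we mean an elliptic curve or $\C^*$.

In the \emph{elliptic case} $g(C)=1$, put $T_0=\widetilde S_C$. In the \emph{multiplicative case} $g(C)=0$, the group $K/K_0$ consists of maps $z\mapsto\zeta z^{\pm1}$ in a suitable coordinate, and we put $T_0=\widetilde S_C\setminus\{0,\infty\}$. Let $\omega$ be the pullback to $\Omega$ of a nonzero translation-invariant differential on $T_0$. It has at most simple poles.

The group $K$ preserves the line $\C\omega$. The stabilizer $K_1$ of $\omega$ in $K$ has index at most $6$, and acts on $T_0$ by translations. Put $H_1=H\cap K_1$. Then $T'=T_0/H_1$ and $T=T_0/K_1$ are tori, and $T'\to T$ is an isogeny of degree
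\[
d=[K_1:H_1]=m/w,\qquad\text{where $w\le6$ is an integer.}
\]
Let $V$ be the complex span of the conjugates $\gamma^*\omega$, $\gamma\in G$, and put $\rho=\dim V$.

\begin{lemma}\label{rank}
For $1\le s\le\rho$ there is a positive integer $I\le(12b)^{2s^2}$ such that $d^s$ divides $I|G|$.
\end{lemma}

\begin{proof}
Choose linearly independent forms $\gamma_j^*\omega$, $1\le j\le s$. Let $Z$ be the quotient of $\Omega$ by $\bigcap_j\gamma_j^{-1}K_1\gamma_j$. Composing $\gamma_j$ with $\Omega\to\Omega/K_1$, we obtain maps $\varphi_j:Z\to\Omega/K_1$ of degree at most $D=(6b)^s$. After removing their zeros and poles in the multiplicative case, we get a map $\Phi=(\varphi_j):Z^\circ\to T^s$. We claim that $\Phi_*H_1(Z^\circ,\Z)$ has index $I\le(2D)^{2s}$ in $H_1(T^s,\Z)$.

In the multiplicative case this subgroup of $\Z^s$ contains the vectors $(\ord_P\varphi_j)_j$, $P\in Z$. They span $\Q^s$, since the forms $d\varphi_j/\varphi_j$ are independent. The determinant of any $s$ of them is at most $(2D)^s$ in absolute value. In the elliptic case the subgroup contains the image of the endomorphism $\Phi_*\Phi^*$ of $T^s$. On differentials, this endomorphism is given by a Hermitian matrix proportional to the Gram matrix of the $\gamma_j^*\omega$, with diagonal entries $\deg\varphi_j$. By Hadamard's inequality, its degree is positive and at most $D^{2s}$. This proves the claim.

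Pull back the abelian covering $(T')^s\to T^s$ of degree $d^s$ to $Z^\circ$. Each component of the pullback has degree $d^s/I'$, where $I'$ divides $I$. Since every $\varphi_j$ lifts to a map $\Omega\to\Omega/H_1$, the surface $\Omega$ covers one of these components. So $d^s/I'$ divides $|G|$.
\end{proof}

\begin{lemma}\label{line}
Let $K^+$ be the stabilizer in $G$ of the line $\C\omega$. Then the function $\Omega/H\to\Omega/K^+$ is flat, and $[G:K^+]\le(2\rho)^c$. In particular, $\kappa(A)\le(2\rho)^c$, and $\rho\ge2$ unless $A$ is flat.
\end{lemma}

\begin{proof}
For a point $y$ of the sphere $Y=\Omega/K^+$, and $P\in\Omega$ over $y$, put
\[
\theta(y)=(\ord_P\omega+1)/|K^+_P| .
\]
This does not depend on $P$. Comparing $\sum_P\ord_P\omega=2g-2$ with the Riemann--Hurwitz formula, we get $\sum_y(1-\theta(y))=2$. The number $\ord_P\omega+1$ is the local degree of $\Omega\to\widetilde S_C$ at $P$ if $P$ lies over $T_0$, and is zero otherwise. So either $\theta(y)=0$, or $1/\theta(y)$ is the local degree of $\widetilde S_C\to Y$ at every point over $y$. In the latter case all local degrees of $\Omega/H\to Y$ over $y$ divide $1/\theta(y)$. Hence this function has $\chi\ge0$ and is flat. Note also that $\theta(y)=1$ for all but at most four points $y$.

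Let $\Omega^\circ$ be the complement in $\Omega$ of the poles of the conjugates of $\omega$. The conjugates of the pullback of $H^1(T',\Z)$ generate a $G$-invariant lattice in $H^1(\Omega^\circ,\Z)$. Its complex span is $V+\overline V$ in the elliptic case and $V$ in the multiplicative case, so its rank is at most $2\rho$. The kernel of the action of $G$ on this lattice lies in $K^+$. It has index at most $3^{4\rho^2}$, because finite subgroups of $\mathrm{GL}_{2\rho}(\Z)$ inject modulo $3$. Apply Proposition \ref{poly} to $Y\to\Omega/G$. We obtain $K^*\supset K^+$ with $[G:K^*]\le(2\rho)^c$ such that $C_1:Y\to\Omega/K^*$ is flat. It remains to show that $m_1=\deg C_1$ is at most $\max(60,24\rho)$.

Let $m_1>60$, and let $\omega_1$ be the form on $\Omega$ attached to $C_1$ in the way $\omega$ is attached to $C$. The group $K^*$ preserves $\C\omega_1$ but not $\C\omega$. So these two forms have different divisors of the same degree, and $\ord_P\omega<\ord_P\omega_1$ at some point $P$. This point is not a pole of $\omega_1$. Hence the local degrees of $C_1$ over the image of $P$ are at most $6$, and $\ord_P\omega_1+1$ is the local degree of $\Omega\to\widetilde S_{C_1}$ at every point of the orbit $K^*P$.

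Call a coset $K^+\gamma\subset K^*$ \emph{bad} if $\theta\ne1$ at the image of $\gamma P$ in $Y$. There are at most $24$ bad cosets. For any other coset, since $\Omega\to Y$ factors through $\widetilde S_{C_1}$,
\[
\ord_P\gamma^*\omega=|K^+_{\gamma P}|-1\ge\ord_P\omega_1>\ord_P\omega .
\]
Choose $\gamma_1,\dots,\gamma_s\in K^*$, with $s\le\rho$, such that the $\gamma_j^*\omega$ span all $K^*$-conjugates of $\omega$. For every $\gamma\in K^*$ the span of the forms $(\gamma_j\gamma)^*\omega$ contains $\omega$, so one of the cosets $K^+\gamma_j\gamma$ is bad. Averaging over $\gamma$ gives $1\le24\rho/m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that $g\ge2$. Then $|G|\le84n^k\le n^{k+7}$, and Proposition \ref{poly} gives $A=B\circ C$ with $C$ flat and $b\ll(k\log n)^c$. Fix a large absolute constant $c_0$. If $\log n\le c_0k^2$, we are done, since $k\ge2$.

Otherwise $n$ is large, $k\le\sqrt{\log n}$ and $b\le(\log n)^c$. In particular, $m>60$. Put $s=\lceil2k\rceil+15$, so that $s\log(12b)\ll\sqrt{\log n}\,\log\log n$. If $\rho\ge s$, then by Lemma \ref{rank}
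\[
|G|\ge\Big(\frac{n}{6b\,(12b)^{2s}}\Big)^s\ge n^{s/2}>n^{k+7},
\]
which is impossible. So $\rho\ll k$, and Lemma \ref{line} gives $\kappa(A)\le k^c$.

For the converse, note that $|G|\le b!\,|\Mon(C)|^b$, and that $g\le n|G|$ by \eqref{rh}. Now use \eqref{flatorder}.
\end{proof}

\begin{remark}\label{r2}
The exponent in Theorem \ref{t2} is at least $2$, as is shown by a known example from the first case of Theorem \ref{nz}. For $\ell\ge5$, the polynomial $f=z^{\ell-1}(1-z)$ has three critical values and monodromy group $S_\ell$. The curve $(f(x)-f(y))/(x-y)=0$ is rational, with parameter $x/y$. So the action of $S_\ell$ on two-element subsets gives an indecomposable function $A$ of degree $n=\ell(\ell-1)/2$ which is not flat. For this function $\kappa(A)=\ell(\ell-1)/2$ and $g(A)\le\ell!\le n^\ell$.
\end{remark}

\section{Proof of Theorem \ref{t1}}

Let $A$ be a function of large degree $n$ which is not flat. We may assume that $g\le n^2$. By Theorem \ref{t2}, we are in the setting of Section 4 with $b\ll1$ and $d\gg n$. Since $|G|\le84n^2$, Lemma \ref{rank} with $s=3$ excludes $\rho\ge3$. By Lemma \ref{line}, $\rho=2$.

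Let $\varphi:\Omega\to\Omega/H_1$ be the quotient map, and put $h=\deg\varphi=|H_1|$. The conjugates of $H_1$ have trivial intersection, so the maps $\varphi\circ\gamma$, $\gamma\in G$, together separate generic points of $\Omega$.

\subsection{The elliptic case}

Here $\Omega/H_1=T'$ has genus one, while $\Omega/H$ has genus zero. So $[H:H_1]\ge2$, and \eqref{rh} gives
\begin{equation}\label{hell}
h\le\frac{|G|}{2n}=\frac{g-1}{n|\chi|}.
\end{equation}

The maps $\varphi\circ\gamma$ send $\Omega$ birationally onto a curve $Z$ in a power of $T'$. This curve generates a translate $S$ of an abelian surface, whose space of holomorphic $1$-forms is $V$. The group $G$ acts faithfully on $S$. A nontrivial element acting trivially on $V$ is a translation of $S$, and so has no fixed points in $\Omega$. Therefore each branch cycle $\sigma_i$ has order $e_i$ on $V$.

Give $V$ the $G$-invariant $L^2$ inner product, and scale $\omega$ so that $\|\omega\|=1$. Take $\gamma\in G$ with $t=|\langle\gamma^*\omega,\omega\rangle|<1$, which is possible since $\rho=2$. Then $(\varphi,\varphi\circ\gamma)$ defines an isogeny $\psi:S\to T'\times T'$, up to a translation. The correspondence $\psi_*Z$ has both degrees equal to $h$, and induces an endomorphism of $T'$ of absolute value $ht$. By the classical formula for the self-intersection of a correspondence, $(\psi_*Z)^2=2h^2(1-t^2)$. On the other hand, $(\psi_*Z)^2=\deg\psi\cdot Z^2$, and $Z^2\ge2g-2$ by the adjunction formula. Thus $g-1\le h^2(1-t^2)$, and \eqref{hell} yields
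\begin{equation}\label{key}
g-1\ge\frac{\chi^2n^2}{1-t^2}.
\end{equation}

This proves the bound if $|\chi|\ge1/12$. The remaining signatures are $\{2,4,5\}$ and $\{2,3,e\}$ with $7\le e\le11$. Since $S$ is isogenous to $T'\times T'$, the characteristic polynomials of elements of $G$ on $V$ have coefficients in $\operatorname{End}(T')\otimes\Q$, which is $\Q$ or an imaginary quadratic field. Roots of unity of orders $5$, $7$, $9$ and $11$ have degree greater than two over such a field. So only the signature $\{2,3,8\}$ is left, and for it $|\chi|=1/24$.

In this case we obtain unitary operators $\tau_1,\tau_2,\tau_3$ on $V$, of orders $2,3,8$, with $\tau_1\tau_2\tau_3=1$. The operator $\tau_1$ is not scalar, since otherwise $\tau_3^6=1$. So $\det\tau_1=-1$, which forces $\det\tau_2=1$ and $\det\tau_3=-1$. Hence $\tau_2$ has eigenvalues $e^{\pm2\pi i/3}$, and $\tau_3$ has eigenvalues $\zeta,-\zeta^{-1}$, where $\zeta$ is a primitive eighth root of unity. In particular,
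\[
\tr\tau_2^{-1}=-1,\qquad \tr\tau_3=\pm i\sqrt2,
\]
and no nontrivial power of $\tau_2$ or $\tau_3$ has eigenvalue $1$.

Since $g\ge2$, the map $\varphi$ is ramified. So $H_1$ contains a nontrivial conjugate of a power of a branch cycle. This element fixes $\omega$, so its action on $V$ is conjugate to $\tau_1$ under $G$. After conjugating the triple we may assume that $\tau_1\omega=\omega$. Then $\tau_1v=2\langle v,\omega\rangle\omega-v$, and
\[
-1=\tr(\tau_3\tau_1)=2\langle\tau_3\omega,\omega\rangle-\tr\tau_3 .
\]
Thus $|\langle\tau_3\omega,\omega\rangle|^2=3/4$. With $t^2=3/4$, inequality \eqref{key} becomes $g-1\ge4n^2/24^2=n^2/144$.

\subsection{The multiplicative case}

Now $\varphi$ is a meromorphic function on $\Omega$, the form $\omega$ is proportional to $d\varphi/\varphi$, and
\begin{equation}\label{hmul}
h\le\frac{|G|}{n}=\frac{2(g-1)}{n|\chi|}.
\end{equation}
The zeros and poles of the conjugates of $\varphi$ lie over the large points of conjugates of $C$, so their stabilizers in $G$ have order at least $m/2$. In particular, for large $n$ some $e_i$ exceeds $100$. Hence either $|\chi|\ge1/6$, or the signature is $\{2,3,e\}$ with $e>100$, and then $|\chi|>0.15$.

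Modulo constants, the conjugates of $\varphi$ generate a free abelian group $M$ of rank $\rho=2$. If $u,v$ is a basis of $M$, then $\C(u,v)$ is the function field of $\Omega$. Let $\Delta$ be the Newton polygon of the irreducible relation between $u$ and $v$. By Baker's inequality (see \cite{Be}), $g$ is at most the number of interior lattice points of $\Delta$. So $g\le\operatorname{area}\Delta$ by Pick's formula.

The degree of the function $u^pv^q$ equals the width of $\Delta$ with respect to the linear form $(i,j)\mapsto pj-qi$. Thus two independent conjugates of $\varphi$ give an integral linear map of nonzero determinant that sends $\Delta$ into a square of side $h$. Hence $g\le h^2$. By \eqref{hmul}, $g-1>\chi^2n^2/4$, which suffices if $|\chi|\ge1/6$.

Let the signature be $\{2,3,e\}$, and let $\sigma$ be a branch cycle of order three. Its fixed points have stabilizers of order three, so $u$ and $v$ are finite and nonzero there. If $\sigma$ acted trivially on $M$, it would therefore fix $u$ and $v$, which is impossible. So $\sigma$ acts on $M\cong\Z^2$ with order three. It follows that $\varphi$ and $\varphi\circ\sigma$ are independent, and that their product with $\varphi\circ\sigma^2$ is constant. With this choice of conjugates, the image of $\Delta$ lies in the intersection of a square of side $h$ with a strip $a\le x+y\le a+h$. This intersection has area at most $3h^2/4$. So $g\le3h^2/4$, and \eqref{hmul} gives $g-1>\chi^2n^2/3>n^2/144$.

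\subsection{Functions attaining the bound}

Let $Y$ be the curve $y^2=x^5-x$ of genus two. Its automorphism group is $F=\mathrm{GL}_2(\mathbb F_3)$, of order $48$. Let $\iota\in F$ be the hyperelliptic involution, and $s\in F$ a non-central involution. Then $E=Y/\langle s\rangle$ has genus one, and for a suitable origin $\iota$ induces $-1$ on $E$. For $m\ge3$, let $A$ be the composition
\[
E/\{\pm1\}\longrightarrow E/\{\pm1\}=Y/\langle s,\iota\rangle\longrightarrow Y/F,
\]
where the first map is induced by multiplication by $m$. Then $\deg A=12m^2$.

The normalization of the first map is $E\xrightarrow{m}E\to E/\{\pm1\}$. The normalization of $E\to Y/F$ is $Y$, since $s$ is not central. So $\widetilde S_A$ covers $Y$, and $A$ is not flat.

Let $Y_m\to Y$ be the maximal unramified abelian covering of exponent $m$. It has degree $m^4$, so $Y_m$ has genus $m^4+1$. It is Galois over $Y/F$, and the map $Y_m\to E$ lifts through multiplication by $m$. Hence $Y_m$ covers $\widetilde S_A$, and
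\[
g(A)\le m^4+1=(\deg A)^2/144+1 .
\]
For large $m$, the bound already proved forces equality. This completes the proof of Theorem \ref{t1}. \qed

\begin{remark}\label{r1}
The restriction on $n$ is necessary. The quotient of the Klein quartic by a group of order $7$ is a sphere, and it maps with degree $24$ to the quotient by the simple group of order $168$. For this function $g(A)=3<24^2/144+1$.
\end{remark}

\section{Proof of Theorem \ref{t3}}

The normalization of $z^m(1-z^m)$ is the Fermat curve $z^m+w^m=1$, of genus $(m-1)(m-2)/2$. This gives the lower bound.

For the upper bound, let $x$ be large and $2\le g(A)\le x$, so that $|G|\le84x$. Write $A=B\circ C$, where $C$ is flat of degree $m$ and $b=\deg B=\kappa(A)$. Let $E$ be the exponent of $\Mon(B)$. Since $|G|$ divides $|\Mon(B)|\,|\Mon(C)|^b$, it follows from \eqref{flatorder} that
\begin{equation}\label{primes}
\text{every prime dividing $|G|$ divides $30Em$.}
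\end{equation}

We have $r\le2b+2$. Each $e_i$ divides $60E$, except at the images under $B$ of the large points of $C$. At each of these at most two points, $e_i$ divides $60Em$ and is at least $m/2$. Hence
\[
-\chi=\frac{a-a'/m}{60E},\qquad a,a'\in\Z,\quad |a|\ll bE,\quad |a'|\ll E .
\]
By \eqref{rh}, it follows that for given $b$, $E$, $m$ and $|G|$ there are $O(bE^2)$ possible values of $g$.

\subsection{Functions with $g>n^3$}

Here $m\le x^{1/3}$. Put $L=\log_2(84x)$, so that $b\le L^c$ by Proposition \ref{poly}. We claim that $E=x^{o(1)}$.

Write $B$ as a composition of indecomposable functions. There are $O(\log L)$ of them, and $O(1)$ of them have degree greater than $\sqrt L$. The number $E$ divides the product of the exponents of their monodromy groups. By Theorem \ref{nz}, for a factor $f$ this exponent is either $O(\deg f)$, or at most $2\operatorname{lcm}(1,\dots,\ell)\le2\cdot3^\ell$, where $\ell\le\deg f$ and $A_\ell$ is a section of $G$. In the latter case $\ell\ll L/\log L$. Therefore
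\[
\log E\ll \frac{L}{\log L}+\sqrt L\log L,
\]
which proves the claim.

For $\varepsilon>0$, the number of integers up to $y$ all of whose prime factors divide $w$ is at most
\[
y^\varepsilon\prod_{p\mid w}(1-p^{-\varepsilon})^{-1}\ll_\varepsilon(yw)^\varepsilon .
\]
So by \eqref{primes} there are $x^{o(1)}$ possibilities for $|G|$ once $E$ and $m$ are given. In total, these functions contribute at most $x^{1/3+o(1)}$ values of $g$.

\subsection{Functions with $g\le n^3$}

By Theorem \ref{t2}, $b$ is bounded, and hence so is $E$. The functions with $m\le60$ have bounded degree and contribute $O(1)$ values. For $m>60$ we have $\rho\ge2$ by Lemma \ref{line}. By Lemma \ref{rank} with $s=2$ and by \eqref{primes}, there is an absolute integer constant $c_0$ such that
\[
c_0|G|=m^2u,
\]
where $u$ is an integer all of whose prime factors divide $c_0m$. Each pair $(m,u)$ gives $O(1)$ values of $g$.

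For fixed $u$, the number $m$ is $O(\sqrt{x/u})$, and it is divisible by all prime factors of $u$ that do not divide $c_0$. So the number of pairs is
\[
\ll\sqrt x\,\sum_{u\ge1}\frac1{\sqrt u\,\prod_{p\mid u}p}=\sqrt x\,\prod_p\Big(1+\frac1{p(\sqrt p-1)}\Big)\ll\sqrt x .
\]
Theorem \ref{t3} follows. \qed

\end{document}
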